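# Superposition of closed revolute chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which moving closed chains of hinged bodies can be obtained by superposing the classical ones. To a chain with an algebraic motion we attach a single differential form. We prove that the chain can be assembled from planar, spherical, Sarrus and Bennett chains if and only if the integral of this form is a linear combination of logarithms and arctangents of algebraic functions. If all chains with a rational motion are admitted as well, the condition is that the integral be elementary. There is no restriction on the number of hinges or on the genus of the motion. For the six-link kaleidocycle, an orthogonal Bricard linkage, the integral is elliptic of the first kind, so no such superposition produces it.

## 1. Introduction

A *closed revolute chain* is a cyclic sequence of rigid bodies in $\mathbb R^3$, each hinged to the next. A generic chain with at most six hinges cannot move. The classical exceptions are the planar chains, the spherical chains, the six-bar of Sarrus and the four-bar of Bennett [3]. Goldberg [9] found new examples by *superposition*: two moving chains are placed so that they share some bodies, and the shared part is removed. Waldron [15], Wohlhart [16] and others obtained many linkages in this way; see Baker's survey [2]. Hegedüs, Schicho and Schröcker [10] showed that the factorizations of a generic rational motion into rotations are connected by Bennett four-bars. Other linkages, notably those of Bricard [4], were found by different means.

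Flexible polyhedra are superpositions too. The faces around a vertex form a spherical chain, and the ring of outer faces of a Kokotsakis polyhedron is a superposition of spherical four-bars. Izmestiev [11] classified the flexible Kokotsakis polyhedra with a quadrilateral base. Erofeev and Ivanov [7] then settled the last case of Stachel's conjecture, which says that a certain resultant attached to such a polyhedron is reducible.

These works decide when given small chains fit together. Here we solve the inverse problem: which moving chains can be built from the classical ones, if any number of auxiliary bodies is allowed? To our knowledge, neither a criterion nor an obstruction was known. The answer, Theorem 1, is given by one abelian integral. Theorem 2 applies it to a Bricard linkage. Theorem 3 shows that the obstruction survives if any collection of chains of bounded genus is added to the list.

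The integrand plays the role of the sum $\sum \ell\,d\theta$ in Schläfli's formula. Related necessary conditions for polyhedral surfaces are due to Gaifullin and Ignashchenko [8], who treat dihedral angles as logarithms of algebraic functions, and to Anan'in and Korshunov [1]. The main work below is the proof of sufficiency. Its last step, Lemma 4.5, adapts an idea from Hilbert's third problem: relations between lengths and angles are controlled by derivations (Jessen [12], Cathelineau [5], Dupont and Sah [6]).

Section 2 contains the definitions and the theorems. In Section 3 we compute the form for the basic chains. Section 4 proves Theorem 1, and Section 5 proves Theorem 3. The kaleidocycle is treated in Section 6. The Appendix recalls a fact about abelian integrals.

**Remark 1.1.** The statements are local in time, and collisions are ignored. An assembly must perform the given motion, but it may admit other motions as well. We do not classify the mobile chains themselves.

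## 2. Definitions

### 2.1. Links and chains

A function of time $t$ is *algebraic* if it is real analytic on an interval and algebraic over $\mathbb R(t)$. We always allow passing to a subinterval. An *angle* is a function whose sine and cosine are algebraic.

A *link* is an algebraic motion $b(t)\in SE(3)$, up to right multiplication by a constant. A moving point or vector is *fixed in* $b$ if its preimage under $b(t)$ is constant. Two links are *hinged* if two distinct points are fixed in both. Their relative motion is then a rotation about the line through these points, the *axis*.

A *walk* is a sequence of links $b_0,\dots,b_n$ in which consecutive links are hinged. It is a *closed chain* if $b_n=b_0$. The configuration space of a linkage is a real algebraic set, so every mobile closed linkage has a motion of this kind.

The *genus* of a chain is the genus of the function field generated over $\mathbb C$ by the entries of the relative motions $b_0^{-1}b_i$. The chain is *rational* if these entries are real rational functions of one algebraic function.

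### 2.2. Basic chains

- A walk is *spherical* if some point is fixed in all its links.
- A walk is *planar* if some unit vector is fixed in all its links and is parallel to all its axes.
- A *Sarrus chain* consists of two planar walks with three hinges each, whose directions are not parallel.
- A *Bennett chain* has four axes, perpendicular at the vertices to the adjacent sides of a skew quadrilateral with side lengths $a,b,a,b$. The angles between consecutive axes are $\alpha,\beta,\alpha,\beta$, where $a\sin\beta=b\sin\alpha\ne0$.

By [3], the hinge angles of a Bennett chain satisfy
$$
\theta_3=-\theta_1,\qquad \theta_4=-\theta_2,\qquad
\tan\frac{\theta_1}2\tan\frac{\theta_2}2=\kappa:=\frac{\sin\frac{\beta+\alpha}2}{\sin\frac{\beta-\alpha}2}. \tag{1}
$$
Here $\kappa$ is assumed finite and non-zero. Note that $\kappa^2\ne1$, since $\sin\alpha\sin\beta\neq0$.

### 2.3. Superposition

Suppose that a closed chain $C$ contains a walk $\gamma$, possibly a single link. Let $B$ be a closed chain consisting of $\gamma$ and the reverse of a walk $\gamma'$. To *superpose* $B$ on $C$ is to replace $\gamma$ by $\gamma'$. We also freely insert or delete repetitions $b,b$ and returns $b,b',b$.

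**Definition 2.1.** A closed chain is *assembled* from a class of chains if finitely many superpositions of chains of that class reduce it to a single link.

Equivalently, form the graph whose vertices are the links and whose edges are the hinged pairs, and attach a disk along every chain of the class. The assembled chains are the contractible loops of this complex.

### 2.4. The Schläfli form

Let $\Omega_i$ be the angular velocity of $b_i$, and let $x_i$ be a point fixed in both $b_{i-1}$ and $b_i$. The *Schläfli form* of a walk $C$ is
$$
\omega_C=\sum_{i=1}^n\langle x_i,\Omega_i-\Omega_{i-1}\rangle\,dt=\sum_{i=1}^n\langle x_i,u_i\rangle\,d\theta_i, \tag{2}
$$
where $u_i$ is the unit vector of the $i$-th axis and $\theta_i$ is the hinge angle. We compare it with three real vector spaces of forms, where $h$ denotes an algebraic function:
$$
\Lambda_0=\operatorname{span}\{d\theta:\ \theta\text{ an angle}\},\qquad
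\Lambda_1=\Lambda_0+\operatorname{span}\{dh/h\},\qquad
\Lambda_2=\Lambda_1+\{dh\}.
$$
By Liouville's theorem [14], an algebraic form has an elementary integral if and only if it equals $dh+\sum c_j\,df_j/f_j$, with complex constants $c_j$ and complex algebraic functions $h,f_j$. Taking real parts, we see that $\Lambda_2$ consists of the real algebraic forms with an elementary integral.

**Theorem 1.** *Let $C$ be a closed chain.*

1. *$C$ is assembled from planar, spherical and Sarrus chains if and only if $\omega_C\in\Lambda_0$.*
2. *$C$ is assembled from planar, spherical, Sarrus and Bennett chains if and only if $\omega_C\in\Lambda_1$.*
3. *$C$ is assembled from planar, spherical, Sarrus and rational chains if and only if $\int\omega_C$ is elementary.*

Bennett chains are rational by (1), so the third class contains the second.

The *kaleidocycle* is the chain formed by a spatial hexagon with unit sides. The axis at each vertex is perpendicular to both adjacent sides, and consecutive axes are perpendicular to each other. We consider its usual motion with threefold symmetry.

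**Theorem 2.** *The kaleidocycle is not assembled from planar, spherical, Sarrus and rational chains. In particular, it is not a superposition of Bennett chains, and it is not a closed strip of faces in an algebraic flexion of a simply connected polyhedral surface.*

**Theorem 3.** *For every $g$ there is a closed chain with eight hinges that is not assembled from planar chains, spherical chains and chains of genus at most $g$.*

## 3. The forms of the basic chains

We write $\equiv$ for equality modulo $\Lambda_0$.

**Lemma 3.1.** *The class of $\omega_C$ modulo $\Lambda_0$ does not depend on the points $x_i$. It is additive under concatenation and changes sign under reversal. For a closed chain, it is preserved when one algebraic motion is applied to all links.*

*Proof.* Replacing $x_i$ by $x_i+cu_i$, with $c$ constant, adds $c\,d\theta_i$. The second assertion is clear from (2). Under a motion $x\mapsto Rx+y$, the vector $\Omega_i-\Omega_{i-1}$ becomes $R(\Omega_i-\Omega_{i-1})$. The terms with $y$ cancel, because $\sum(\Omega_i-\Omega_{i-1})=0$. ∎

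**Lemma 3.2.** *Planar, spherical and Sarrus chains have forms in $\Lambda_0$. So does every planar walk whose end links have equal angular velocities. Bennett chains have forms in $\Lambda_1$, and rational chains have forms in $\Lambda_2$.*

*Proof.* For a closed spherical chain, take all $x_i$ equal to the common point. Then (2) telescopes to zero.

For a planar walk with direction $u$, the differences $\langle x_{i+1}-x_i,u\rangle$ are constant. Hence
$$
\omega\equiv\langle x_1,u\rangle\sum d\theta_i,
$$
which vanishes if $\Omega_n=\Omega_0$. This applies to each half of a Sarrus chain, since two independent vectors are fixed in both end links.

For a Bennett chain, let the $x_i$ be the vertices of the quadrilateral, with $|x_1-x_2|=a$, and put the origin at $x_2$. Only the fourth term of (2) survives, and
$$
\langle x_4-x_2,u_4\rangle=\langle x_1-x_2,u_4\rangle=\pm a\sin\beta\sin\theta_1 .
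$$
With $s=\tan(\theta_1/2)$, equation (1) gives
$$
\omega\equiv\pm a\sin\beta\,\frac{4\kappa s\,ds}{(s^2+1)(s^2+\kappa^2)}
=\pm\frac{2a\kappa\sin\beta}{\kappa^2-1}\,d\log\frac{s^2+1}{s^2+\kappa^2}. \tag{3}
$$

For a rational chain, computing in the frame of $b_0$ gives $\omega\equiv R(f)\,df$, with $R$ rational and $f$ algebraic. Now use partial fractions. ∎

### 3.1. Chains with a prescribed form

Write $b+v$ for the link $b$ translated by a moving vector $v$. Suppose that a point $x$ and a unit vector $n\perp v$ are fixed in $b$. Write $v=u+u'$, where $u,u'\perp n$ have the same sufficiently large constant length. The three axes parallel to $n$ through $x$, $x+u$ and $x+v$ define a planar walk from $b$ to $b+v$. We call it a *translation walk*. Its form lies in $\Lambda_0$ by Lemma 3.2.

Let $o$ be the link at rest, let $e_1,e_2,e_3$ be the standard basis, and let $r_e(\theta)$ be the rotation through $\theta$ about the line $\mathbb Re$. For an algebraic function $a$ and an angle $\theta$, put $b=r_{e_1}(\theta)o$. Define the chain
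$$
C(a,\theta):\qquad o\ \to\ b\ \dashrightarrow\ b+ae_1\ \to\ o+ae_1\ \dashrightarrow\ o,
$$
where the solid arrows are hinges on $\mathbb Re_1$ and the dashed arrows are translation walks. It has eight hinges. The points $0$ and $ae_1$ serve as $x_i$ for the two solid arrows, so
$$
\omega_{C(a,\theta)}\equiv-a\,d\theta. \tag{4}
$$
Taking $\theta=2\arctan t$, we see that every algebraic form occurs modulo $\Lambda_0$.

**Lemma 3.3.** *Let $h$ be a non-constant algebraic function and $c\ne0$ a constant. Modulo $\Lambda_0$, the form $c\,dh/h$ belongs to a Bennett chain, and $dh$ belongs to a rational chain.*

*Proof.* Take $\alpha=\pi/6$ and $\beta=\pi/2$, so that $\kappa^2=3$. After multiplying $h$ by a constant, we have $1<h<3$ on a subinterval. Define $s$ by $h=(s^2+3)/(s^2+1)$. By (3), a suitable size and orientation of the chain give $c\,dh/h$.

For the second assertion, write $h=-2\rho\sin\theta$ with a large constant $\rho$, and consider $C(2\rho\cos\theta,\theta)$. For its translation walks use, in the frame of the starting link and up to sign, the vectors $\rho(\cos\theta\,e_1\pm\sin\theta\,e_2)$. All links are then rational in $\tan(\theta/2)$, and (4) gives $dh$. ∎

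## 4. Chains with a trivial form

In this section we prove the central statement.

**Proposition 4.1.** *If $\omega_C\in\Lambda_0$, then $C$ is assembled from planar, spherical and Sarrus chains.*

We first show that, modulo these chains, closed chains form an abelian group generated by the $C(a,\theta)$. We then show that every linear relation between the forms $a\,d\theta$ holds in this group.

### 4.1. The field of functions

Write $\omega_C=\sum c_l\,d\varphi_l$, with constants $c_l$ and angles $\varphi_l$. Choose a countable real closed field $k\subset\mathbb R$ containing the $c_l$, such that the links of $C$, its points $x_i$, and the sines and cosines of the $\varphi_l$ are algebraic over $k(t)$. Choose a time $t_0\notin k$. Let $F$ consist of the germs at $t_0$ of real analytic functions algebraic over $k(t)$.

Since $t_0$ is transcendental over $k$, the minimal polynomial of a non-zero element of $F$ shows that this element does not vanish at $t_0$. Thus $F$ is a field, and evaluation at $t_0$ embeds it in $\mathbb R$. Its positive elements have square roots, and its constants form $k$. Let $T$ be the group of angles modulo $2\pi$ with sine and cosine in $F$. Every element of $T$ can be halved.

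From now on all links, points and angles are defined over $F$. The computations of Section 3 for planar, spherical and Sarrus chains, and formula (4), remain valid with $\Lambda_0$ replaced by
$$
\Lambda_F=\operatorname{span}_k\{d\theta:\theta\in T\}.
$$

### 4.2. Lifting rotations and translations

Let $X$ be the graph of links with a disk attached along each closed planar, spherical or Sarrus chain. Put $\Pi=\pi_1(X,o)$. The Schläfli form is a homomorphism from $\Pi$ to the group of forms modulo $\Lambda_F$.

The group $SE(3,F)$ acts on $X$. Let $\Gamma$ be the group of pairs $(g,\gamma)$, where $g\in SE(3,F)$ and $\gamma$ is a homotopy class of walks from $o$ to $go$. The product is
$$
(g,\gamma)(g',\gamma')=(gg',\,\gamma\cdot g\gamma').
$$
The kernel of the projection $\Gamma\to SE(3,F)$ is $\Pi$. Three kinds of subgroups lift homomorphically to $\Gamma$.

- Constant motions lift by the trivial walk.
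- Each $g\in S:=SO(3,F)$ is a product of rotations about the coordinate axes. So $o$ is joined to $go$ through links in which the origin is fixed. Any two such walks form a spherical chain, and hence give the same lift. We regard $S$ as a subgroup of $\Gamma$.
- For a constant unit vector $n$, let $E_n$ be generated by the rotations $r_n(\theta)$ and the translations perpendicular to $n$. For $g\in E_n$, the links $o$ and $go$ are joined by a planar walk with direction $n$. Any two such walks form a planar chain, so $E_n$ lifts.

These lifts agree on constant motions and on the rotations $r_n(\theta)$.

Let $e$ be a constant unit vector and $a\in F$. The translation by $ae$ belongs to $E_n$ for every constant $n\perp e$. Its lift does not depend on $n$, because two translation walks with non-parallel directions form a Sarrus chain. The lifts of the translations along $e_1,e_2,e_3$ commute, since any two of these directions lie in a coordinate plane. Their product defines a homomorphism
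$$
\tau:F^3\to\Gamma
$$
lifting the translations.

**Lemma 4.2.** *The identity $g\tau(v)g^{-1}=\tau(gv)$ holds in each of the following cases, where $e$ is a constant unit vector:*

1. *$g\in SO(3,k)$ and $v\in F^3$;*
2. *$g=r_e(\theta)$ and $v\perp e$;*
3. *$g=r_e(\theta)$ and $v\in ke$.*

*Proof.* For $e=e_i$, assertion (2) is an identity in the lift of $E_{e_i}$. A constant rotation about $e_i$ commutes with $\tau(ae_i)$, because this lift is independent of $n$. So (1) holds for constant rotations about the coordinate axes, and these generate $SO(3,k)$. Conjugating by a constant rotation now gives (2) for every $e$.

In (3), the element $\tau(v)$ has the trivial walk. The elements $g\tau(v)$ and $\tau(v)g$ project to the same motion, and both have as their walk the single hinge from $o$ to $go$. ∎

Let $N\subset\Gamma$ be generated by the conjugates of $\tau(F^3)$ under $S$. Every hinge at $o$ is a rotation about a constant line, and is therefore conjugate to some $r_e(\theta)$ by a constant translation. Hence $S$ and the constant motions generate $\Gamma$, and $\Gamma=NS$. The group $N$ projects to translations, so
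$$
\Pi=\ker(N\to F^3).
$$

**Lemma 4.3.** *The group $N$ is abelian.*

*Proof.* For $g\in S$, put $s_g(v)=g\tau(g^{-1}v)g^{-1}$. Each $s_g$ is a homomorphism $F^3\to N$.

Let $u\ne0$ have constant length. Choose $g$ with $u=|u|\,ge_1$, and put $[u]=s_g(u)$. The rotation $g$ is unique up to a right factor $r_{e_1}(\theta)$. By Lemma 4.2(3), $[u]$ is well defined.

Now let $g\in S$ be arbitrary, and suppose that $u\perp ge_i$. Multiplying $g$ on the right by a rotation about $e_i$ and then by a constant rotation, we can arrange that $u=|u|\,ge_1$. By Lemma 4.2(2) and (1), this does not change $s_g(u)$. Thus
$$
s_g(u)=[u]\qquad\text{whenever } u\perp ge_i. \tag{5}
$$

The group $N$ is generated by the elements $s_g(v)$ with $v$ perpendicular to some $ge_i$. Such a $v$ is a sum of two vectors of constant length perpendicular to $ge_i$. By (5), the elements $[u]$ generate $N$. Given $u$ and $u'$, choose $g$ with $ge_3$ perpendicular to both. Then $[u]$ and $[u']$ lie in the abelian group $s_g(F^3)$. ∎

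We now write $N$ additively, and write $gm$ for the conjugate of $m\in N$ by $g\in S$.

### 4.3. Symbols

For a constant unit vector $e$, define
$$
\sigma_e(a,\theta)=r_e(\theta)\tau(ae)-\tau(ae)\in\Pi .
$$
The element $\sigma_{e_1}(a,\theta)$ is the class of $C(a,\theta)$. The symbol is additive in $a$. By Lemma 4.2, it vanishes if $a$ or $\theta$ is constant, and $h\sigma_e(a,\theta)=\sigma_{he}(a,\theta)$ for $h\in SO(3,k)$. The same lemma gives
$$
r_e(\theta)\tau(v)=\tau(r_e(\theta)v)+\sigma_e(\langle v,e\rangle,\theta). \tag{6}
$$

**Lemma 4.4.** *The symbol $\sigma(a,\theta)=\sigma_e(a,\theta)$ is independent of $e$, fixed by $S$, and additive in $\theta$. The symbols generate $\Pi$.*

*Proof.* We use one spherical four-bar. Put $e'=(\frac45,\frac35,0)$ and $e''=(-\frac35,\frac45,0)$. Regarding vectors as imaginary quaternions, we have
$$
(1+se_1)(1+2se_2)=(1+2se')(1+se'').
$$
Let $\theta$ be non-constant, put $s=\tan(\theta/2)$, and define $\varphi$ by $\tan(\varphi/2)=2s$. The identity says that
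$$
r_{e_1}(\theta)\,r_{e_2}(\varphi)=r_{e'}(\varphi)\,r_{e''}(\theta).
$$
Apply both sides to $\tau(\lambda e_3)$, where $\lambda\in F$. The vector $e_3$ is perpendicular to $e_2$ and $e''$, and
$$
\langle r_{e_2}(\varphi)e_3,e_1\rangle=\sin\varphi,\qquad \langle r_{e''}(\theta)e_3,e'\rangle=\sin\theta .
$$
Thus (6) gives
$$
\sigma_{e_1}(\lambda\sin\varphi,\theta)=\sigma_{e'}(\lambda\sin\theta,\varphi).
$$

The left side is fixed by the constant rotations about $e_1$, and the right side by those about $e'$. These rotations generate $SO(3,k)$. Indeed, every real rotation is a product of a bounded number of rotations about these two axes, and this statement transfers to any real closed field. Since $\lambda\sin\varphi$ is an arbitrary element of $F$, every $\sigma_{e_1}(a,\theta)$ is fixed by $SO(3,k)$. This proves independence of $e$.

The definition of the symbol now gives, for every $e$,
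$$
\sigma(a,\psi+\theta)=\sigma(a,\psi)+r_e(\psi)\sigma(a,\theta). \tag{7}
$$
Comparing (7) for $e$ and for $-e$, we find that
$$
r_e(\psi)\sigma(a,\theta)=r_e(-\psi)\sigma(a,\theta).
$$
So $r_e(2\psi)$ fixes every symbol. Angles can be halved, and rotations about constant axes generate $S$. Hence $S$ fixes every symbol, and (7) becomes additivity in $\theta$.

By (6), the subgroup generated by $\tau(F^3)$ and the symbols is $S$-invariant, so it equals $N$. An element $\tau(v)+\sum\sigma(a_j,\theta_j)$ lies in $\Pi$ only if $v=0$. ∎

### 4.4. Relations between symbols

**Lemma 4.5.** *If $\sum a_j\,d\theta_j=0$, then $\sum\sigma(a_j,\theta_j)=0$.*

*Proof.* By Lemma 4.4, $\sigma$ is a homomorphism $F\otimes_{\mathbb Z}T\to\Pi$. Let $M$ be the quotient of $F\otimes_{\mathbb Z} T$ by the largest $F$-subspace contained in $\ker\sigma$. Then $\sigma$ is defined on $M$, and an element $m\in M$ is zero if $\sigma(\lambda m)=0$ for all $\lambda\in F$. Write $\partial\theta\in M$ for the class of $1\otimes\theta$. It vanishes for constant $\theta$. It suffices to find $m_0\in M$ such that
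$$
\partial\theta=\frac{d\theta}{dt}\,m_0\qquad\text{for all }\theta\in T. \tag{8}
$$

Write $g\in S$ as $r_1\cdots r_n$, where $r_i=r_{n_i}(\theta_i)$ and the unit vectors $n_i$ are constant. Put
$$
\mu(g)=\sum_i (r_1\cdots r_i\,n_i)\otimes\partial\theta_i\ \in\ F^3\otimes_FM .
$$
By (6) and Lemma 4.4,
$$
g\tau(v)=\tau(gv)+\sigma(\langle gv,\mu(g)\rangle)\qquad\text{for all }v\in F^3 .
$$
Since $v$ may be multiplied by any $\lambda\in F$, the element $\mu(g)$ depends only on $g$. It vanishes for constant $g$, and $\mu(gg')=\mu(g)+g\mu(g')$.

For a unit vector $x=ge_1$, put $Dx=\mu(g)\times x$. Replacing $g$ by $g\,r_{e_1}(\theta)$ adds $x\otimes\partial\theta$ to $\mu(g)$, so $Dx$ is well defined. It vanishes for constant $x$, and
$$
D(gx)=\mu(g)\times gx+g\,Dx .
$$
Hence $\langle Dx,y\rangle+\langle x,Dy\rangle$ is an $S$-invariant function of the unit vectors $x,y$. It therefore equals $\delta(\langle x,y\rangle)$ for some function $\delta:F\cap[-1,1]\to M$, which vanishes on constants. Taking $y=e_i$ shows that the coordinates of $Dx$ are $\delta(x_i)$. Thus
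$$
\delta\Big(\sum x_iy_i\Big)=\sum\big(y_i\,\delta(x_i)+x_i\,\delta(y_i)\big). \tag{9}
$$

For $x=(a,\sqrt{1-a^2},0)$ and $y=(b,0,\sqrt{1-b^2})$, equation (9) reads
$$
\delta(ab)=b\,\delta(a)+a\,\delta(b).
$$
In particular, constant factors can be taken out of $\delta$. For $|a|,|b|\le\frac12$, take $x=(a,b,\sqrt{1-a^2-b^2})$ and $y=(1,1,0)/\sqrt2$. Then (9) gives $\delta(a+b)=\delta(a)+\delta(b)$.

Consequently the formula $\delta(a)=n\,\delta(a/n)$, with $n$ a large integer, extends $\delta$ to a $k$-derivation $F\to M$. As $F$ is algebraic over $k(t)$, we have $\delta(a)=\frac{da}{dt}\,\delta(t)$ for all $a\in F$.

Finally, let $x=r_{e_3}(\theta)e_1=(\cos\theta,\sin\theta,0)$. Then $Dx=(-\sin\theta,\cos\theta,0)\otimes\partial\theta$, so
$$
\partial\theta=\cos\theta\;\delta(\sin\theta)-\sin\theta\;\delta(\cos\theta)=\frac{d\theta}{dt}\,\delta(t).
$$
This is (8). ∎

### 4.5. Proof of Proposition 4.1 and Theorem 1

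*Proof of Proposition 4.1.* Applying $b_0^{-1}$ to all links, we may assume that $C$ starts at $o$. By Lemma 4.4, its class in $\Pi$ is a finite sum $\sum\sigma(a_j,\theta_j)$. Since $\omega_C\in\Lambda_F$, formula (4) shows that
$$
\sum a_j\,d\theta_j=\sum c'_l\,d\psi_l
$$
for some $c'_l\in k$ and $\psi_l\in T$. By Lemma 4.5, the class of $C$ equals $\sum\sigma(c'_l,\psi_l)$. Each term vanishes because $c'_l$ is constant.

Thus $C$ is contractible in $X$. A contraction involves finitely many germs, so it is defined on a common interval around $t_0$. ∎

*Proof of Theorem 1.* Necessity in all three parts follows from Lemmas 3.1 and 3.2. Sufficiency in the first part is Proposition 4.1.

Let $\omega_C$ lie in $\Lambda_1$, respectively $\Lambda_2$. By Lemma 3.3, there are Bennett, respectively rational, chains $B_1,\dots,B_m$ with $\omega_C\equiv\sum\omega_{B_j}$. Apply a motion to each $B_j$ so that it starts at the first link of $C$. The concatenation $CB_1^{-1}\cdots B_m^{-1}$ is obtained from $C$ by $m$ superpositions. Its form lies in $\Lambda_0$, so Proposition 4.1 completes the assembly. ∎

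**Remark 4.6.** For motions defined over the algebraic numbers, the condition in the third part of Theorem 1 can be decided by Risch's algorithm [13]. For a rational chain, $\omega_C\equiv R(f)\,df$. The condition in the second part then says that $R(z)\,dz$ has only simple poles on the Riemann sphere.

## 5. Chains of higher genus

We use two known results. Zarhin [17] proved that if $P\in\mathbb Q[x]$ has degree $d\geq5$ and Galois group $S_d$, then the Jacobian of $y^2=P(x)$ has endomorphism ring $\mathbb Z$ over $\overline{\mathbb Q}$. In particular, it is simple. Abel's theorem states that the sum of an abelian integral over the points of a divisor moving in a linear system is an elementary function of the parameters of the system.

*Proof of Theorem 3.* Choose such a curve $Z$ of genus greater than $g$, with $P$ monic. The holomorphic form $\eta=dx/y$ is real for large $x=t$. By (4), there is a chain with eight hinges whose form is $\eta$ modulo $\Lambda_0$.

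Suppose that this chain is assembled as in the theorem. By Lemmas 3.1 and 3.2, there is a finite branched cover $p:Y\to Z$ such that
$$
p^*\eta=\sum f_j^*\eta_j+\varepsilon .
$$
Here the $f_j:Y\to Z_j$ are maps to curves of genus at most $g$, the $\eta_j$ are meromorphic forms, and $\varepsilon$ is a linear combination of logarithmic differentials. Taking the trace to $Z$ gives
$$
(\deg p)\,\eta=\sum p_*f_j^*\eta_j+p_*\varepsilon .
$$

The last term is logarithmic, since the trace of $df/f$ is the logarithmic differential of the norm of $f$. There is no non-zero homomorphism from the Jacobian of $Z$ to that of $Z_j$. Hence the divisors $f_{j*}p^*(z)$, for $z\in Z$, are all linearly equivalent. By Abel's theorem, $p_*f_j^*\eta_j$ has an elementary integral. Then so does $\eta$, contrary to Lemma 7.1. ∎

## 6. Example

*Proof of Theorem 2.* We first parameterize the kaleidocycle. For $0<\psi<\pi/2$, put
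$$
p=\frac2{\sqrt{1+3\cos^2\psi}},\qquad m=\sqrt{1-\frac{p^2}4}=\frac{\sqrt3}2\,p\cos\psi .
$$
Let $A_1A_2A_3$ be a horizontal equilateral triangle with side $p$, centered at the origin, whose sides have constant directions. On each side $A_jA_{j+1}$, erect an isosceles triangle $A_jB_jA_{j+1}$ with unit legs, pointing outwards and raised through the angle $\psi$. Its altitude is $m$. The distance between two apexes is
$$
q=\frac p2+\sqrt3\,m\cos\psi=\frac2p .
$$

Let $w$ be the unit vector along $A_1A_2$. Put $u=B_1-A_1$ and $v=B_3-A_1$. Then
$$
\langle w,u\rangle=\frac p2,\qquad \langle u,v\rangle=1-\frac{q^2}2,\qquad
\langle w,v\rangle=\frac p4-\frac{\sqrt3}2\,m\cos\psi=\frac{p-q}2 .
$$
Since $pq=2$, we have $\langle w,v\rangle=\langle w,u\rangle\langle u,v\rangle$. So the planes $A_1B_1A_2$ and $B_3A_1B_1$ are perpendicular. By symmetry, the same holds along every side of the hexagon $A_1B_1A_2B_2A_3B_3$. With the normals of these planes as axes, the hexagon is the kaleidocycle.

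Take its vertices as the points $x_i$. Summation by parts in (2) gives
$$
\omega=-\sum_i\langle x_{i+1}-x_i,\Omega_i\rangle\,dt .
$$
The normal of the plane $A_1B_1A_2$ is fixed in the links carrying $A_1B_1$ and $B_1A_2$. Their angular velocities therefore differ from $\pm\dot\psi\,w$ by multiples of this normal. Together these two sides contribute $\mp p\,d\psi$. The other two pairs contribute the same by symmetry. With $x=\tan\psi$ as the time parameter, we obtain
$$
\omega=\mp3p\,d\psi=\mp\frac{6\,dx}{\sqrt{(1+x^2)(4+x^2)}} .
$$
This is a non-zero holomorphic form on an elliptic curve. By Lemma 7.1 its integral is not elementary, and Theorem 1 gives the first assertion.

A closed strip of faces in a simply connected polyhedral surface can be contracted across the interior vertices. It is thus assembled from spherical chains, which proves the last assertion. ∎

## 7. Appendix: integrals of the first kind

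The following fact is classical.

**Lemma 7.1.** *A non-zero holomorphic form on a compact Riemann surface has no elementary integral.*

*Proof.* Otherwise, by Liouville's theorem, its pullback to a finite branched cover equals $dh+\sum c_j\,df_j/f_j$. Replacing the $f_j$ by products of their powers, we may assume that the $c_j$ are linearly independent over $\mathbb Q$. The residue at a point $z$ is $\sum c_j\operatorname{ord}_zf_j$, and it must vanish. So every $f_j$ is constant. Then $dh$ is holomorphic, so $h$ is constant and the form is zero. ∎
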